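\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\J}{\mathcal J}
\newcommand{\HH}{\mathcal H^{N-1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gr}{\Gamma_{\rm red}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Free boundary regularity in Orlicz spaces]{A short proof of free boundary regularity in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-phase Bernoulli problem for the operator $\dv\big(g(|\nabla u|)\nabla u/|\nabla u|\big)$ under Lieberman's condition on $g$. We give a short proof of the theorem of Mart\'inez and Wolanski on the $C^{1,\alpha}$ regularity of the free boundary of weak solutions. The conclusion is obtained at every point of the reduced free boundary. A flat solution is trapped between two harmonic barriers whose boundary values are close in $L^1$, and this improves its flatness with no Harnack inequality at the free boundary and no limit problem. We also recover the results for minimizers.
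\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the following free boundary problem. Given a domain $\Omega\subset\R^N$, $N\ge2$, and a constant $\lambda^*>0$, one looks for $u\ge0$ such that
\begin{equation}\label{fbp}
\begin{cases}
\LL u:=\dv\Big(g(|\nabla u|)\dfrac{\nabla u}{|\nabla u|}\Big)=0&\text{in }P:=\{u>0\},\\[2mm]
|\nabla u|=\lambda^*&\text{on }\Gamma:=\Omega\cap\partial P.
\end{cases}
\end{equation}
The function $g\in C^1(0,\infty)$ is positive and satisfies the condition of Lieberman \cite{Li},
\begin{equation}\label{cond}
0<\delta\le\frac{tg'(t)}{g(t)}\le g_0\qquad\text{for all }t>0.
\end{equation}
With $G(t)=\int_0^tg$ and $\lambda=\lambda^*g(\lambda^*)-G(\lambda^*)$, problem \eqref{fbp} arises when one minimizes
\[
\J(u)=\int_\Omega G(|\nabla u|)+\lambda\chi_{\{u>0\}}\,dx.
\]

The regularity theory starts with Alt and Caffarelli \cite{AC}, who treated the Laplacian. Their method was carried over to uniformly elliptic quasilinear equations in \cite{ACF} and to the $p$-Laplacian in \cite{DP}. Mart\'inez and Wolanski \cite{MW} reached the whole class \eqref{cond}, for minimizers and for two kinds of weak solutions. They follow the nonhomogeneous blow-up method of \cite{AC}, and refer to \cite{AC} and \cite{DP} for several of its steps.

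For viscosity solutions, a notion that goes back to Caffarelli \cite{C}, De Silva \cite{DS} found a much shorter argument, inspired by Savin \cite{Sv}. It is the simplest one we know of and the closest to ours. It has been adapted to many quasilinear problems (see for instance \cite{LR}, \cite{BLO}, \cite{DNY}). Suppose that $\lambda^*=1$ and that $u$ is $\ep$-close to $x_N^+$. One first proves a partial Harnack inequality at the free boundary. Its iteration makes the functions $(u-x_N)/\ep$ compact up to the free boundary. One then shows that their limits are viscosity solutions of a Neumann problem, and that such solutions are smooth. For minimal surfaces, Salib \cite{Sa} has removed the compactness step from this scheme while keeping the Harnack inequality. A linearization based on energy estimates is developed in \cite{ASW}.

Our purpose is to show that these four steps can be replaced by a single comparison. We restrict $(u-x_N)/\ep$ to a hemisphere. Away from the equator it is controlled by interior estimates. Near the equator we only know that it is bounded, so there we replace it once by $2$ and once by $-2$. The even harmonic extensions of these two data give an upper and a lower barrier for $u$. A thin band around the equator has small harmonic measure, so the barriers almost coincide near the center. Hence $u$ is flatter there.

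We write $\Gr$ for the reduced free boundary, that is, the set of points $x\in\Gamma$ for which there is a unit vector $\nu(x)$ with
\begin{equation}\label{normal}
\int_{B_r(x)}\big|\chi_P(y)-\chi_{\{(y-x)\cdot\nu(x)<0\}}\big|\,dy=o(r^N)\quad\text{as }r\to0.
\end{equation}
Weak solutions of types (I) and (II) are those of \cite{MW}, recalled in Definition \ref{weak}. The main result is the following.

\begin{teo}\label{main}
Let $u$ be a weak solution of type (I) or (II), and let $0<\alpha<1$. Then $\Gamma$ is a $C^{1,\alpha}$ surface in a neighborhood of every $x_0\in\Gr$, and
\begin{equation}\label{asym}
u(x)=\lambda^*\big((x-x_0)\cdot\nu(x_0)\big)^-+o(|x-x_0|).
\end{equation}
If $u$ is of type (I), then also $\HH(\Gamma\setminus\Gr)=0$.
\end{teo}

This contains the main theorem of \cite{MW} (Theorem 1.3 there), which asserts regularity near $\HH$-almost every point of $\Gr$.

The method applies to minimizers too (compare Theorems 1.1 and 1.2 of \cite{MW}). Let $\Omega$ be smooth and bounded, and let $\varphi_0\ge0$ be bounded with $\J(\varphi_0)<\infty$.

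\begin{teo}\label{minim}
The functional $\J$ has a minimizer among the functions equal to $\varphi_0$ on $\partial\Omega$. Every minimizer $u$ is nonnegative and locally Lipschitz, and satisfies all the conclusions of Theorem \ref{main}, including $\HH(\Gamma\setminus\Gr)=0$. If a domain $D\subset\subset\Omega$ meets $\Gamma$, then $|\nabla u|\le C\lambda^*$ in $D$, where $C$ depends only on $N$, $\delta$, $g_0$ and $\diam D/\dist(D,\partial\Omega)$.
\end{teo}

\subsection*{Outline of the paper and technical comments}

In Section 2 we list what we take from the literature: interior estimates for elliptic equations and basic facts of geometric measure theory. No result about free boundaries is assumed.

In Section 3 we prove the last assertion of Theorem \ref{main}, and we show that weak solutions are viscosity solutions (Lemma \ref{visc}). For type (I) this comes from one integration by parts, which replaces the study of blow-up limits in \cite{MW}.

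In Section 4 we finish the proof of Theorem \ref{main}. The new step is the proof of Lemma \ref{improve}. Its statement, the notion of flatness, the barriers $x_N+\ep h$ and the use of even reflection are modeled on \cite{DS}. That a small part of the boundary has little effect on a bounded harmonic function is the classical idea behind Lindel\"of's maximum principle. Lemma \ref{oneside} is a qualitative form of a lemma in Section 7 of \cite{AC}, and the final iteration is standard.

In Section 5 we prove Theorem \ref{minim}. Nothing in that section is needed for Theorem \ref{main}.

\section{Properties of the operator $\LL$}

This section fixes the notation and states the known results that we use.

Replacing $u$ by $u/\lambda^*$ and $g(t)$ by $g(\lambda^*t)/g(\lambda^*)$, which preserves \eqref{cond}, we assume from now on that
\[
\lambda^*=1,\qquad g(1)=1,\qquad\lambda=1-G(1).
\]
All our notions of solution are invariant under rigid motions and under the rescalings $u(rx)/r$. We write $x=(x',x_N)$, $B_r=B_r(0)$ and $\overline P=P\cup\Gamma$. The space $W^{1,G}$ consists of the $W^{1,1}$ functions with $G(|\nabla u|)$ integrable. The equation $\LL u=0$ is understood weakly, with $u\in W^{1,G}_{\rm loc}$.

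Integration of \eqref{cond} gives, for $t>0$ and $K\ge1$,
\begin{equation}\label{growth}
\begin{gathered}
(1+\delta)G(t)\le tg(t)\le(1+g_0)G(t),\\
g(Kt)\ge K^\delta g(t),\qquad G(Kt)\le K^{1+g_0}G(t).
\end{gathered}
\end{equation}
Let $A(p)=g(|p|)p/|p|$, with $A(0)=0$. This is the gradient of the strictly convex function $G(|p|)$. So, for $p\ne q$, we have $(A(p)-A(q))\cdot(p-q)>0$ and
\[
R(p,q):=G(|p|)-G(|q|)-A(q)\cdot(p-q)>0.
\]
By \eqref{growth},
\begin{equation}\label{R}
R(p,q)\ge G(|p|)+g(|q|)\Big(\frac{\delta}{1+\delta}|q|-|p|\Big).
\end{equation}

For $p\neq0$ the matrix $DA(p)$ has the eigenvalue $g'(|p|)$ in the direction of $p$ and the eigenvalue $g(|p|)/|p|$ on $p^\perp$. If $\phi\in C^2$ and $\nabla\phi\ne0$, then $\LL\phi=\tr(DA(\nabla\phi)D^2\phi)$. The linearization of $\LL$ at the function $x_N$ is therefore
\[
\LL_0=\Delta_{x'}+a\,\partial_N^2,\qquad a=g'(1).
\]
We fix $m\ge1$ with $(m+2)\min\{1,\delta\}>N\max\{1,g_0\}$. The Hessian of $|x|^{-m}$ is a positive multiple of $(m+2)|x|^{-2}x\otimes x-I$. Hence, for $x\neq0$ and every constant $\kappa>0$,
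\begin{equation}\label{radial}
\LL_0|x|^{-m}>0,\qquad\LL(\kappa|x|^{-m})>0>\LL(-\kappa|x|^{-m}).
\end{equation}

Let $B$ be a ball and $u\in W^{1,G}(B)$. The \emph{replacement} of $u$ in $B$ is the minimizer $v$ of $\int_BG(|\nabla v|)$ with $v=u$ on $\partial B$. By truncation, $\inf_Bu\le v\le\sup_Bu$. Also $\int_BA(\nabla v)\cdot\nabla\eta=0$ for every $\eta\in W^{1,G}(B)$ with zero trace. Thus $\LL v=0$ and
\begin{equation}\label{gap}
\int_BG(|\nabla u|)-G(|\nabla v|)\,dx=\int_BR(\nabla u,\nabla v)\,dx.
\end{equation}

\begin{teo}[Lieberman \cite{Li}]\label{lieb}
Let $\LL v=0$ in $B_{2r}$. There are $C$ and $\beta\in(0,1)$, depending only on $N,\delta,g_0$, such that $v\in C^{1,\beta}_{\rm loc}$ and the following hold.
\begin{enumerate}
\item[(a)] If $v\ge0$, then $\sup_{B_r}v\le C\inf_{B_r}v$.
\item[(b)] If $|v|\le Mr$, then $\sup_{B_r}|\nabla v|+r^\beta[\nabla v]_{C^\beta(B_r)}\le C(M,N,\delta,g_0)$.
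\item[(c)] $\sup_{B_r}G(|\nabla v|)\le Cr^{-N}\int_{B_{2r}}G(|\nabla v|)$.
\end{enumerate}
\end{teo}

For weak solutions of $\dv(M(x)\nabla w)=0$, with $M$ bounded and uniformly elliptic, we use the strong maximum principle and De Giorgi's theorem. The latter bounds an interior H\"older norm of $w$ in terms of $\sup|w|$ and the ellipticity constants (see \cite[Theorems 8.19 and 8.24]{GT}).

Finally, we need the following facts, for which we refer to \cite[Theorems 2.56, 3.59, 3.61 and Proposition 3.62]{AFP}.

\begin{teo}\label{gmt}
{\rm(a)} Let $\mu$ be a nonnegative Radon measure in $\Omega$, and let $S$ be a Borel set on which $\limsup_{r\to0}r^{1-N}\mu(B_r(x))\ge c>0$. Then $\HH(S)\le C(N)\mu(S)/c$.

{\rm(b)} Let $P\subset\Omega$ be open, and suppose that $\Gamma=\Omega\cap\partial P$ has locally finite $\HH$ measure. Then
\[
\int_P\dv X\,dx=\int_{\Gr}X\cdot\nu\,d\HH
\]
for every Lipschitz vector field $X$ with compact support in $\Omega$. Moreover, $P$ has density $0$ or $1$ at $\HH$-almost every point of $\Gamma\setminus\Gr$.
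\end{teo}

\section{Weak solutions}

Here we recall the two definitions of \cite{MW}, written for $\lambda^*=g(1)=1$. We estimate the measure of the free boundary, and then show that weak solutions can be compared with smooth barriers.

\begin{defi}\label{weak}
A function $u$ is a weak solution of type (I) if:
\begin{enumerate}
\item[(1)] $u$ is continuous, $u\ge0$, and $\LL u=0$ in $P$;
\item[(2)] each $D\subset\subset\Omega$ admits $0<c\le C$ and $\gamma\ge1$ such that
\[
cr\le\Big(\frac1{|B_r|}\int_{B_r(x)}u^\gamma\Big)^{1/\gamma}\le Cr\quad\text{whenever }x\in\Gamma,\ B_r(x)\subset D;
\]
\item[(3)] $-\int_\Omega A(\nabla u)\cdot\nabla\eta\,dx=\int_{\Gr}\eta\,d\HH$ for all $\eta\in C_0^\infty(\Omega)$;
\item[(4)] $\limsup_{P\ni x\to x_0}|\nabla u(x)|\le1$ for all $x_0\in\Gamma$.
\end{enumerate}
It is a weak solution of type (II) if it satisfies (1), (2), (4) and:
\begin{enumerate}
\item[(3$'$)] \eqref{asym} holds at $\HH$-almost every $x_0\in\Gr$;
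\item[(5)] $\limsup_{x\to x_0}u(x)/\dist(x,B)\ge1$ whenever $B\subset\{u=0\}$ is a ball and $x_0\in\Gamma\cap\partial B$.
\end{enumerate}
\end{defi}

We shall not use (3$'$). Of (2) we only use that $u$ is \emph{nondegenerate}: for each compact $K\subset\Omega$ there is $c>0$ such that
\[
\sup_{B_r(x)}u\ge cr\qquad\text{for }x\in\Gamma\cap K,\ 0<r\le c.
\]

\begin{remark}\label{lip}
Let $u$ satisfy (1). If $|\nabla u|\le L$ in $P\cap B$ for a ball $B$, then $u$ is $L$-Lipschitz in $B$. To see this, follow a segment until it first leaves $P$. So (1) and (4) imply that $u$ is locally Lipschitz in $\Omega$, and that for each $\sigma>0$ it is $(1+\sigma)$-Lipschitz near any given point of $\Gamma$.
\end{remark}

The use of the replacement in the next lemma follows the proof of the density estimate in \cite{AC}.

\begin{lema}\label{density}
Let $u\ge0$ be locally Lipschitz and nondegenerate, and let $K\subset\Omega$ be compact. There are $c,C>0$ such that every ball $B=B_r(x)$ with $x\in\Gamma\cap K$ and $r\le c$ satisfies
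\begin{equation}\label{densP}
|P\cap B|\ge cr^N.
\end{equation}
If, in addition, $\mu=\LL u$ is a nonnegative measure and $v$ is the replacement of $u$ in $B$, then
\begin{equation}\label{densmu}
cr^N\le\int_BG(|\nabla u|)-G(|\nabla v|)\,dx\le Cr\mu(B).
\end{equation}
In that case $\HH(S)\le C\mu(S)$ for all Borel sets $S\subset\Gamma\cap K$.
\end{lema}

\begin{proof}
Rescale so that $B=B_1$. Then $u(0)=0$, $|\nabla u|\le L$ and $\sup_{B_{1/2}}u\ge c_0$, where $L$ and $c_0$ depend only on $u$ and $K$. So $P\cap B_1$ contains a ball of radius $c_0/L$, which gives \eqref{densP}.

Now let $\mu\ge0$. Testing $\LL u\ge0=\LL v$ with $(u-v)^+$ shows that $v\ge u$, so $0\le v-u\le L$. We can approximate $v-u$ in $W^{1,1}$ by functions in $C_0^\infty(B_1)$ with values in $[0,L]$, and $A(\nabla u)$ is bounded. Hence, by convexity,
\[
\int_{B_1}G(|\nabla u|)-G(|\nabla v|)\le-\int_{B_1}A(\nabla u)\cdot\nabla(v-u)\le L\mu(B_1).
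\]

For the lower bound, Theorem \ref{lieb}(a) gives $v\ge c_1>0$ in $B_{1/2}$. Thus $v-u\ge c_1-L|x|$ there, and Poincar\'e's inequality yields $\int_{B_1}|\nabla u-\nabla v|\ge2\kappa|B_1|$ with $\kappa=\kappa(N,c_1,L)>0$. On the set $\{|p|\le L,\ |p-q|\ge\kappa\}$ the quotient $R(p,q)/|p-q|$ is continuous and positive, and by \eqref{R} it tends to infinity with $|q|$. So it has a lower bound $c_2>0$, and
\[
R(p,q)\ge c_2(|p-q|-\kappa)\qquad\text{whenever }|p|\le L.
\]
By \eqref{gap}, the integral in \eqref{densmu} is at least $c_2\kappa|B_1|$. The last assertion follows from \eqref{densmu} and Theorem \ref{gmt}(a).
\end{proof}

\begin{corol}\label{null}
If $u$ is a weak solution of type (I), then $\Gamma$ has locally finite $\HH$ measure and $\HH(\Gamma\setminus\Gr)=0$.
\end{corol}

\begin{proof}
By (3), $\mu=\LL u$ is a nonnegative Radon measure with $\mu(\Gamma\setminus\Gr)=0$. Apply Lemma \ref{density}.
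\end{proof}

\begin{defi}
A function $u$ satisfying (1) is a viscosity solution if the following hold for every $x\in\Gamma$ and every $\phi$ of class $C^2$ near $x$ with $\nabla\phi(x)\ne0$.
\begin{enumerate}
\item[(V1)] If $u-\phi$ has a local minimum at $x$ and $\LL\phi(x)>0$, then $|\nabla\phi(x)|\le1$.
\item[(V2)] If $(u-\phi)|_{\overline P}$ has a local maximum at $x$ and $\LL\phi(x)<0$, then $|\nabla\phi(x)|\ge1$.
\end{enumerate}
\end{defi}

\begin{remark}\label{interior}
Adding to $\phi(y)$ a constant and $\mp|y-x|^4$, we may always assume that $\phi(x)=u(x)$ and that the extremum is strict.

Extrema as in (V1) and (V2) cannot occur at a point $x\notin\Gamma$. In the interior of $\{u=0\}$ this is because $\nabla\phi(x)\ne0$. Suppose that a minimum as in (V1) occurs at $x\in P$. Take a small ball $B\subset P$ around $x$ in which $\LL\phi>0$. For small $t>0$ the function $\eta=(\phi+t-u)^+$ has compact support in $B$, and we reach the contradiction
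\[
0\le\int_B\big(A(\nabla\phi)-A(\nabla u)\big)\cdot\nabla\eta=-\int_B\eta\,\LL\phi<0.
\]
For a maximum, use $\eta=(u-\phi+t)^+$.
\end{remark}

\begin{lema}\label{visc}
Weak solutions of either type are viscosity solutions.
\end{lema}

\begin{proof}
We normalize $\phi$ as in Remark \ref{interior}. In (V1), Remark \ref{lip} gives $\phi(y)\le u(y)\le(1+o(1))|y-x|$, so $|\nabla\phi(x)|\le1$.

In (V2) we have $u\le\phi^+$ near $x$. Let $u$ be of type (II). The set $\{\phi<0\}$ contains a small ball $B$ with $x\in\partial B$. Then $u=0$ in $B$, and $u(y)\le(|\nabla\phi(x)|+o(1))\dist(y,B)$ as $y\to x$. By (5), $|\nabla\phi(x)|\ge1$.

Let $u$ be of type (I), and suppose that $|\nabla\phi(x)|<1$. Choose a small $r$ such that $0<|\nabla\phi|<1$ and $\LL\phi<0$ in $B_{2r}(x)$. Since the maximum is strict, there is $t>0$ with $u-\phi+t<0$ on $\overline P\cap B_{2r}(x)\setminus B_r(x)$. Put $\eta=\zeta\,(u-\phi+t)^+$, where $0\le\zeta\in C_0^\infty(B_{2r}(x))$ equals $1$ in $B_r(x)$. Then $\eta(x)>0$, and $\nabla\eta=\nabla u-\nabla\phi$ on $P\cap\{\eta>0\}$.

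By mollification, (3) holds for the Lipschitz function $\eta$. By Corollary \ref{null}, we may apply Theorem \ref{gmt}(b) to $X=\eta A(\nabla\phi)$. As $\nabla u=0$ almost everywhere outside $P$, the two identities give
\[
\int_P\big(A(\nabla u)-A(\nabla\phi)\big)\cdot\nabla\eta\,dx
=\int_P\eta\,\LL\phi\,dx-\int_{\Gr}\eta\,\big(1+A(\nabla\phi)\cdot\nu\big)\,d\HH.
\]
The left side is nonnegative by the monotonicity of $A$. The right side is negative, because $\LL\phi<0$ and $|A(\nabla\phi)|<1$. This contradiction proves (V2).
\end{proof}

\section{Regularity of the free boundary}

In this section we work with viscosity solutions. We prove one comparison lemma and apply it twice, first to obtain flatness and then to improve it. Constants may now depend on the function $g$, since we use the continuity of $g'$ at $1$.

\subsection{Barriers and flatness}

\begin{defi}
We say that $u$ is $\ep$-flat in $B_r(y)$, in the direction of the unit vector $e$, if
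\[
\big((x-y)\cdot e-\ep r\big)^+\le u(x)\le\big((x-y)\cdot e+\ep r\big)^+\qquad\text{for }x\in B_r(y).
\]
\end{defi}

Equivalently, $u\ge(x-y)\cdot e-\ep r$ in $B_r(y)$ and $u\le(x-y)\cdot e+\ep r$ in $\overline P\cap B_r(y)$.

\begin{lema}\label{barrier}
Let $U\subset\subset B_1$ be open, $h\in C^2(\overline U)$ and $\phi=x_N+\ep h$. If $\ep>0$ is small enough, depending only on $U$, $h$ and $g$, every viscosity solution $u$ in $B_1$ has the following properties.
\begin{enumerate}
\item[(a)] Assume that $\LL_0h<0$ in $\overline U$, that $\partial_Nh<0$ on $\overline U\cap\{x_N=0\}$, and that $u=0$ in $\{x_N\le-\ep\}$. If $u\le\phi$ on $\overline P\cap\partial U$, then $u\le\phi$ in $\overline P\cap U$.
\item[(b)] Assume that $\LL_0h>0$ in $\overline U$, that $\partial_Nh>0$ on $\overline U\cap\{x_N=0\}$, and that $u>0$ in $\{x_N>\ep\}$. If $u\ge\phi$ on $\partial U$, then $u\ge\phi$ in $U$.
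\end{enumerate}
\end{lema}

\begin{proof}
As $\ep\to0$ we have, uniformly in $\overline U$,
\[
\LL\phi=\ep\big(\LL_0h+o(1)\big),\qquad|\nabla\phi|^2=1+2\ep\,\partial_Nh+O(\ep^2).
\]
If (a) fails, $u-\phi$ attains a positive maximum over $\overline P\cap\overline U$ at some $x\in U$. Since $\LL\phi<0$, Remark \ref{interior} and (V2) give $x\in\Gamma$ and $|\nabla\phi(x)|\ge1$. Now $x\in\Gamma$ and $\phi(x)<u(x)=0$ imply $-\ep\le x_N\le\ep\sup|h|$. For small $\ep$ we have $\partial_Nh\le-c(h)<0$ in this strip. So $|\nabla\phi(x)|<1$, a contradiction.

If (b) fails, $u-\phi$ attains a negative minimum over $\overline U$ at some $x\in U$. By Remark \ref{interior} and (V1), $x\in\Gamma$ and $|\nabla\phi(x)|\le1$. This time $-\ep\sup|h|\le x_N\le\ep$, so $|\nabla\phi(x)|>1$, again a contradiction.
\end{proof}

\begin{lema}\label{oneside}
For every $\ep>0$ there is $\sigma\in(0,1)$ with the following property. Let $u$ be a $(1+\sigma)$-Lipschitz viscosity solution in $B_1$, with $0\in\Gamma$ and $u=0$ in $\{x_N\le-\sigma\}$. Then $u$ is $\ep$-flat in $B_{1/2}$ in the direction $e_N$.
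\end{lema}

\begin{proof}
Let $u_k$ satisfy the hypotheses with $\sigma_k\to0$, and put $\ep_k=5\sigma_k$. Comparing the values of $u_k$ at $x$ and at $((1-\sigma_k)x',-\sigma_k)$, we get
\[
u_k\le(x_N+\ep_k)^+\qquad\text{in }B_1.
\]
The $u_k$ are uniformly Lipschitz, so it remains to show that $\liminf u_k(z)\ge z_N$ for each $z\in B_{1/2}$.

Suppose that $u_k(z)\le z_N-4s$ along a subsequence, for some $s>0$. Then $z_N\ge4s$, and $u_k\le x_N-s$ in $\overline B_s(z)$. The annulus $U=B_{1/2}(z)\setminus\overline B_s(z)$ contains the origin. Let
\[
h(x)=M\big(|z|^{-m}-|x-z|^{-m}\big)-1,
\]
with $M$ so large that $h\ge1$ on $\partial B_{1/2}(z)$. By \eqref{radial}, $\LL_0h<0$. Since $z_N>0$, we have $\partial_Nh<0$ on $\{x_N=0\}$. For large $k$, the inequality $u_k\le x_N+\ep_kh$ holds on $\overline{\{u_k>0\}}\cap\partial U$. Lemma \ref{barrier}(a) then gives $0=u_k(0)\le\ep_kh(0)=-\ep_k$, which is absurd.
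\end{proof}

\subsection{Improvement of flatness}

\begin{lema}\label{improve}
Let $0<\alpha<1$. There are $\theta\in(0,1)$ and $\ep_0,C>0$, depending only on $N,g,\alpha$, with the following property. Let $u$ be a viscosity solution with $0\in\Gamma$ which is $\ep$-flat in $B_1$ in a direction $e$, where $0<\ep\le\ep_0$. Then $u$ is $\theta^\alpha\ep$-flat in $B_\theta$ in a direction $\bar e$ with $|\bar e-e|\le C\ep$.
\end{lema}

\begin{proof}
We take $e=e_N$. Fix an ellipsoid $E=\{|x'|^2+x_N^2/a<\rho^2\}\subset\subset B_1$ and a ball $B_{r_0}\subset\subset E$. A dilation of the last variable turns $E$ into a ball and $\LL_0$ into the Laplacian. So, by Poisson's formula,
\begin{equation}\label{poisson}
\|h\|_{C^2(B_{r_0})}\le C\int_{\partial E}|h|\,d\HH\qquad\text{if }h\in C(\overline E)\text{ and }\LL_0h=0\text{ in }E.
\end{equation}
In this proof $C$ and $C_1$ depend only on $N$ and $g$. The number $\theta<r_0$ is fixed at the end in terms of $C_1$ and $\alpha$.

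Let $u_k$ satisfy the hypotheses with $\ep_k\to0$. It suffices to prove the conclusion for large $k$ along a subsequence. Put $P_k=\{u_k>0\}$ and $w_k=(u_k-x_N)/\ep_k$. Then
\begin{equation}\label{wk}
w_k\ge-1\ \text{ in }B_1,\qquad w_k\le1\ \text{ in }\overline P_k,\qquad w_k(0)=0.
\end{equation}

\smallskip
\emph{Step 1: interior convergence.} Each compact subset of $B_1^+=B_1\cap\{x_N>0\}$ lies in $P_k$ for large $k$. Since $u_k\to x_N$ there, Theorem \ref{lieb}(b) gives $\nabla u_k\to e_N$ locally uniformly in $B_1^+$. Hence $\dv(M_k\nabla w_k)=0$ on such sets, where
\[
M_k=\int_0^1DA\big(e_N+t(\nabla u_k-e_N)\big)\,dt\longrightarrow DA(e_N)
\]
locally uniformly. By De Giorgi's theorem, a subsequence of $w_k$ converges locally uniformly in $B_1^+$ to a continuous function $w$ with $|w|\le1$. We need no other information on $w$.

\smallskip
\emph{Step 2: two barriers.} Let $0<s<1/2$. Take a smooth $\tilde w$ with $|\tilde w-w|<s$ on $\partial E\cap\{x_N\ge s\}$. Take also a smooth $\zeta(x_N)\in[0,1]$ equal to $0$ for $x_N\le s$ and to $1$ for $x_N\ge2s$. Define
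\[
f^\pm=\zeta\,(\tilde w\pm s)\pm2(1-\zeta)\qquad\text{on }\partial E\cap\{x_N\ge0\},
\]
and extend $f^\pm$ to $\partial E$ evenly in $x_N$. These functions are smooth and $|f^\pm|\le2$. We fix $s$ so small that
\begin{equation}\label{L1}
\int_{\partial E}|f^+-f^-|\,d\HH\le\theta^2.
\end{equation}
For large $k$,
\begin{equation}\label{bdry}
w_k\ge f^-\ \text{ on }\partial E,\qquad w_k\le f^+\ \text{ on }\overline P_k\cap\partial E.
\end{equation}
Indeed, where $x_N\ge s$ we have $f^-<w<f^+$, and $w_k\to w$ uniformly. Where $|x_N|\le s$ we have $f^\pm=\pm2$, and \eqref{wk} applies. Where $x_N\le-s$ there are no points of $\overline P_k$, and $w_k\ge s/\ep_k\ge2$.

Let $h^\pm\in C^\infty(\overline E)$ solve $\LL_0h^\pm=0$ in $E$ with $h^\pm=f^\pm$ on $\partial E$. They are even in $x_N$, so $\partial_Nh^\pm=0$ on $\{x_N=0\}$. The function $q=3-\exp(x_N)$ satisfies $0<q<3$, $\LL_0q<0$ and $\partial_Nq<0$ in $B_1$. Put
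\[
H^\pm=h^\pm\pm\theta^2q.
\]
These functions do not depend on $k$. By \eqref{bdry}, parts (a) and (b) of Lemma \ref{barrier} apply in $U=E$ to $H^+$ and $H^-$, respectively. So, for large $k$,
\begin{equation}\label{trap}
w_k\ge H^-\ \text{ in }E,\qquad w_k\le H^+\ \text{ in }\overline P_k\cap E.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} By \eqref{poisson} and \eqref{L1}, $|H^\pm-h^+|\le C\theta^2$ in $B_\theta$. At the origin \eqref{trap} reads $H^-(0)\le0\le H^+(0)$, so $|h^+(0)|\le C\theta^2$. Let $b=\nabla h^+(0)$, and note that $b\cdot e_N=0$. Applying \eqref{poisson} to $h^+$ and using Taylor's formula, we obtain $|b|\le C$ and
\[
|H^\pm(x)-b\cdot x|\le C_1\theta^2\qquad\text{in }B_\theta.
\]
Let $\bar e_k=(e_N+\ep_kb)/|e_N+\ep_kb|$. Then $|\bar e_k-e_N|\le C\ep_k$ and, since $b\cdot e_N=0$, also $|\bar e_k-e_N-\ep_kb|\le C\ep_k^2$. For large $k$, \eqref{trap} therefore gives
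\[
\begin{aligned}
u_k&\ge x\cdot\bar e_k-(C_1+1)\theta^2\ep_k&&\text{in }B_\theta,\\
u_k&\le x\cdot\bar e_k+(C_1+1)\theta^2\ep_k&&\text{in }\overline P_k\cap B_\theta.
\end{aligned}
\]
This is the claim, provided that $\theta$ is chosen with $(C_1+1)\theta\le\theta^\alpha$.
\end{proof}

\subsection{Smoothness of the free boundary}

\begin{teo}\label{flat}
Let $0<\alpha<1$. There is $\sigma=\sigma(N,g,\alpha)\in(0,1)$ with the following property. Let $u$ be a $(1+\sigma)$-Lipschitz viscosity solution in $B_\rho$, with $0\in\Gamma$ and $u=0$ in $\{x_N\le-\sigma\rho\}$. Then $\Gamma\cap B_{\rho/4}$ is a $C^{1,\alpha}$ graph in the direction $e_N$. It is contained in $\Gr$, and \eqref{asym} holds at each of its points.
\end{teo}

\begin{proof}
We apply Lemma \ref{oneside} and rescale $B_{\rho/2}$ to $B_1$. So we may assume that $u$ is $\ep$-flat in $B_1$ in the direction $e_N$, with $\ep$ as small as we wish, and we must describe $\Gamma\cap B_{1/2}$.

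Let $y\in\Gamma\cap B_{3/4}$. Since $|y_N|\le\ep$, $u$ is $8\ep$-flat in $B_{1/4}(y)$. By Lemma \ref{improve} and induction, $u$ is $8\ep\theta^{j\alpha}$-flat in $B_{\theta^j/4}(y)$ in a direction $n_j$, where $n_0=e_N$ and $|n_{j+1}-n_j|\le C\ep\theta^{j\alpha}$. The $n_j$ converge to a unit vector $n(y)$, with $|n(y)-n_j|\le C\ep\theta^{j\alpha}$. Writing $\ell_y(x)=(x-y)\cdot n(y)$, we get
\begin{equation}\label{expansion}
\big(\ell_y(x)-C\ep|x-y|^{1+\alpha}\big)^+\le u(x)\le\big(\ell_y(x)+C\ep|x-y|^{1+\alpha}\big)^+
\end{equation}
in $B_{1/4}(y)$. By the initial flatness this also holds in the rest of $B_1$. Hence $y\in\Gr$ with $\nu(y)=-n(y)$, and \eqref{asym} holds at $y$.

Let $z$ be another point of $\Gamma\cap B_{3/4}$ and $r=|z-y|$. We claim that
\begin{equation}\label{two}
|(z-y)\cdot n(y)|\le C\ep r^{1+\alpha},\qquad|n(z)-n(y)|\le C\ep r^\alpha.
\end{equation}
The first bound follows from \eqref{expansion}, because $u(z)=0$ and $z$ is a limit of points of $P$. The second is clear if $r\ge1/12$. If $r<1/12$, then \eqref{expansion} shows that $u>0$ in $B_r(y+2re_N)\subset B_1$. In this ball both $\ell_y$ and $\ell_z$ differ from $u$ by at most $C\ep r^{1+\alpha}$, and the bound follows.

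For $|x'|<2/3$, the segment $\{x'\}\times[-2\ep,2\ep]$ joins a zero of $u$ to a point of $P$, so it meets $\Gamma$. The first bound in \eqref{two}, together with $|n(y)-e_N|\le C\ep$, gives $|z_N-y_N|\le|z'-y'|$. So over $\{|x'|<2/3\}$ the set $\Gamma$ is the graph of a Lipschitz function. By \eqref{two}, this graph has a tangent plane at each point, and its normal is of class $C^\alpha$.
\end{proof}

\begin{teo}\label{reduced}
Let $u$ be a nondegenerate viscosity solution satisfying (4), and let $x_0\in\Gr$ and $0<\alpha<1$. Then $\Gamma$ is a $C^{1,\alpha}$ surface near $x_0$, and \eqref{asym} holds.
\end{teo}

\begin{proof}
Let $x_0=0$ and $\nu(0)=-e_N$, and take $\sigma$ from Theorem \ref{flat}. By Remark \ref{lip}, $u$ is $(1+\sigma)$-Lipschitz in $B_\rho$ for small $\rho$. By \eqref{normal},
\[
|P\cap B_{2\rho}\cap\{x_N<0\}|=o(\rho^N).
\]
Consider the convex set $Z=B_\rho\cap\{x_N\le-\sigma\rho\}$. If it contained a point $y\in\Gamma$, then \eqref{densP} in $B_{\sigma\rho}(y)$ would contradict the last formula for small $\rho$. The same formula excludes $Z\subset P$. Hence $u=0$ in $Z$, and Theorem \ref{flat} applies.
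\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Lemma \ref{visc}, Theorem \ref{reduced} and Corollary \ref{null}.
\end{proof}

\section{The minimization problem}

We now check that minimizers satisfy the hypotheses of Theorem \ref{reduced}. The plan, with replacements and radial barriers, is that of \cite{AC} and \cite{MW}. We shorten it by comparing minimizers directly with smooth functions (Lemma \ref{calib}), by a calibration argument.

A minimizing sequence is bounded in $W^{1,1+\delta}(\Omega)$ by \eqref{growth}. A subsequence converges weakly and almost everywhere, and its limit is a minimizer by convexity and Fatou's lemma. From now on $u$ is any minimizer. Truncation shows that $0\le u\le\sup\varphi_0$. The perturbations $u-t\eta$, with $t>0$ and $0\le\eta\in C_0^\infty(\Omega)$, do not enlarge $P$. So $\LL u$ is a nonnegative distribution, hence a Radon measure. If $v$ is the replacement of $u$ in a ball $B\subset\subset\Omega$, minimality and \eqref{gap} give
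\begin{equation}\label{min}
\int_BR(\nabla u,\nabla v)=\int_BG(|\nabla u|)-G(|\nabla v|)\le\lambda|B\setminus P|.
\end{equation}

\begin{lema}\label{cont}
The minimizer $u$ is continuous, and $\LL u=0$ in $P$.
\end{lema}

\begin{proof}
Let $K^\delta=2(1+g_0)$. If $|p|\ge K|q|$, then $g(|q|)|p|\le G(|p|)/2$ by \eqref{growth}. Using \eqref{R} in this case and \eqref{growth} otherwise, we find that
\[
G(|p|)\le2R(p,q)+K^{1+g_0}G(|q|)\qquad\text{for all }p,q.
\]
Let $I(r)$ be the mean of $G(|\nabla u|)$ over $B_r(x)$. The last inequality, \eqref{min} and Theorem \ref{lieb}(c) give
\[
I(\tau r)\le2\lambda\tau^{-N}+C_0I(r)\qquad\text{for }0<\tau\le1/2,
\]
with $C_0\ge1$ independent of $\tau$. Iterating with $\tau=(2C_0)^{-2}$, we get $I(r)\le Cr^{-1/2}$ for small $r$, locally uniformly in $x$. Since $t\le1+G(t)/G(1)$, it follows that $\int_{B_r(x)}|\nabla u|\le Cr^{N-1/2}$. By Morrey's lemma \cite[Theorem 7.19]{GT}, this bound implies $u\in C^{1/2}_{\rm loc}$. So $P$ is open, and \eqref{min} gives $u=v$ in each ball $B\subset\subset P$.
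\end{proof}

\begin{lema}\label{calib}
Let $U\subset\subset\Omega$ be open, and let $\phi\in C^2(\overline U)$ have nonvanishing gradient.
\begin{enumerate}
\item[(a)] If $\LL\phi<0$ and $|\nabla\phi|\le1$ in $U$, and $u\le\phi^+$ on $\partial U$, then $u\le\phi^+$ in $U$.
\item[(b)] If $\LL\phi>0$ and $|\nabla\phi|\ge1$ in $U$, and $u\ge\phi$ on $\partial U$, then $u\ge\phi$ in $U$.
\end{enumerate}
In particular, $u$ is a viscosity solution.
\end{lema}

\begin{proof}
Write $j(u)$ for the integrand of $\J$, and let $X=A(\nabla\phi)$. Recall that $\lambda=1-G(1)$, that $G$ is convex, and that $tg(t)-G(t)$ is increasing. Hence
\begin{equation}\label{young}
G(t)+\lambda\ge t\quad(t\ge0),\qquad G(t)+\lambda\le tg(t)\quad(t\ge1).
\end{equation}

(a) Let $\eta=(u-\phi^+)^+$, which vanishes on $\partial U$. Almost everywhere in $U$,
\begin{equation}\label{pointwise}
j(u-\eta)-j(u)\le-X\cdot\nabla\eta.
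\end{equation}
Where $u>\phi>0$ this is the convexity of $G(|p|)$. Where $u>0\ge\phi$ it follows from \eqref{young} and $|X|\le1$. Elsewhere both sides vanish. Integrating and using minimality, we get $0\le\int_U\eta\,\LL\phi$. So $\eta=0$.

(b) Let $\eta=(\phi-u)^+$. Then $j(u+\eta)-j(u)\le X\cdot\nabla\eta$, by convexity where $\phi>u>0$ and by \eqref{young} where $\phi>u=0$. Hence $0\le-\int_U\eta\,\LL\phi$, and $\eta=0$.

Suppose that (V1) fails at $x$, with $\phi$ normalized as in Remark \ref{interior}. Then (b) applies to $\phi+t$ in a small ball, for small $t>0$, and gives $u(x)>0$. If (V2) fails, then (a) applies to $\phi-t$ and gives $u=0$ near $x$. Both contradict $x\in\Gamma$.
\end{proof}

\begin{lema}\label{lipmin}
The minimizer $u$ is nondegenerate and locally Lipschitz, and it satisfies the gradient bound of Theorem \ref{minim}.
\end{lema}

\begin{proof}
For nondegeneracy it suffices, by rescaling, to find $\kappa>0$ such that $u\le\kappa$ in $B_1\subset\subset\Omega$ implies $u=0$ in $B_{1/2}$. In $\overline B_1\setminus B_{1/2}$ let $\phi=\kappa(2^m-|x|^{-m})$ and $X=A(\nabla\phi)$. In $B_{1/2}$ let $\phi=0$ and $X=bx$, where the constant $b>0$ makes $X$ continuous. For small $\kappa$ we have $|X|\le1/2$ and $b\le1$.

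The function $\eta=(u-\phi)^+$ vanishes on $\partial B_1$. In the annulus, \eqref{pointwise} holds and $\dv X<0$. In $P\cap B_{1/2}$ we have $\eta=u$, and \eqref{young} gives $j(u)\ge(|\nabla u|+\lambda)/2\ge X\cdot\nabla\eta+\lambda/2$. Comparing $u$ with $u-\eta$, we obtain
\[
\frac\lambda2\,|P\cap B_{1/2}|\le\int_{B_1}\eta\dv X\le N\kappa\,|P\cap B_{1/2}|.
\]
So $P\cap B_{1/2}$ is empty if $\kappa<\lambda/(2N)$.

Next let $x\in P$ and $d=\dist(x,\{u=0\})$, and assume that $B_{2d}(x)\subset\subset\Omega$. We claim that
\begin{equation}\label{linear}
u(x)\le Cd,\qquad|\nabla u(x)|\le C,
\end{equation}
with $C=C(N,\delta,g_0)$. Rescale so that $x=0$ and $d=1$. By Theorem \ref{lieb}(a), for a small $c>0$ the function $\phi(y)=c\,u(0)(|y|^{-m}-2^{-m})$ lies below $u$ on the boundary of $B_2\setminus\overline B_{1/2}$. If $u(0)$ were large, we would have $|\nabla\phi|\ge1$ in this annulus. Lemma \ref{calib}(b) would then give $u>0$ on $\partial B_1$, contrary to $d=1$. This proves the first bound, and the second follows from Theorem \ref{lieb}(a),(b). As in Remark \ref{lip}, $u$ is locally Lipschitz.

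Finally, let $D$ be as in Theorem \ref{minim}, $r=\dist(D,\partial\Omega)/8$ and $x\in D$. Then $\sup_{B_r(x)}u\le C(u(x)+r)$, by Theorem \ref{lieb}(a) if $B_{2r}(x)\subset P$ and by \eqref{linear} otherwise. Join $x$ to a point of $\Gamma\cap D$ by a chain of points of $D$ with steps shorter than $r$. The number of steps can be bounded in terms of $N$ and $\diam D/r$, so $\sup_{B_r(x)}u\le Cr$. For $x\in P\cap D$, the bound on $|\nabla u(x)|$ now follows from Theorem \ref{lieb}(b) if $B_r(x)\subset P$, and from \eqref{linear} otherwise.
\end{proof}

The first half of the next proof is the blow-up argument used for the same purpose in \cite{MW}.

\begin{lema}\label{grad}
The minimizer $u$ satisfies (4).
\end{lema}

\begin{proof}
Suppose that $l=\limsup_{P\ni x\to x_0}|\nabla u(x)|>1$ at some $x_0\in\Gamma$. Take $z_k\in P$ with $z_k\to x_0$ and $|\nabla u(z_k)|\to l$. Put $d_k=\dist(z_k,\{u=0\})$ and $v_k(x)=u(z_k+d_kx)/d_k$. A subsequence converges, uniformly in $B_2$ and in $C^1_{\rm loc}(B_1)$, to some $v\ge0$. In $B_1$ we have $\LL v=0$ and $|\nabla v|\le l=|\nabla v(0)|$. Also $v(y)=0$ for some $y\in\partial B_1$.

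Let $e=\nabla v(0)/l$. Where $\nabla v\ne0$, difference quotients show that $\partial_ev$ is a weak solution of $\dv(DA(\nabla v)\nabla\partial_ev)=0$. By the strong maximum principle, the set $\{\partial_ev=l\}$ is open, as well as closed, in $B_1$. So $\nabla v=le$ in $B_1$. As $v\ge0=v(y)$, it follows that $v(x)=l(1-x\cdot y)$ in $B_1$.

Let $B'=B_{1/2}(y/2)$ and $\phi(x)=\kappa(|x-y/2|^{-m}-2^m)$. Choose $\kappa>0$, and then a small $s>0$, so that $1<|\nabla\phi|<l$ in $\overline B_{2s}(y)$. We have $\phi<v$ on $\partial B_s(y)$. Indeed, $\phi<0$ outside $\overline{B'}$, and $\phi=0<v$ on $\partial B'\setminus\{y\}$, while $\phi(x)<l\dist(x,\partial B')\le v(x)$ on $B'\cap\partial B_s(y)$. So there is $t>0$ such that $\phi+t\le v_k$ on $\partial B_s(y)$ for large $k$. Lemma \ref{calib}(b) gives $v_k(y)\ge t$, which contradicts $v(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minim}]
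By Lemmas \ref{cont}--\ref{grad}, Theorem \ref{reduced} applies to $u$. It only remains to show that $\HH(\Gamma\setminus\Gr)=0$. By Lemma \ref{density}, $\Gamma$ has locally finite $\HH$ measure. By \eqref{densP}, \eqref{densmu} and \eqref{min}, both $P$ and its complement have positive lower density at every point of $\Gamma$. The conclusion follows from Theorem \ref{gmt}(b).
\end{proof}

\begin{thebibliography}{ASW}

\bibitem[AC]{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem[ACF]{ACF} H. W. Alt, L. A. Caffarelli and A. Friedman, \emph{A free boundary problem for quasi-linear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 11 (1984), 1--44.

\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

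\bibitem[ASW]{ASW} J. Andersson, H. Shahgholian and G. S. Weiss, \emph{Variational linearization in free boundary problems revisited}, arXiv:2612.39253.

\bibitem[BLO]{BLO} J. E. M. Braga, R. A. Leit\~ao and J. E. L. Oliveira, \emph{Free boundary theory for singular/degenerate nonlinear equations with right hand side: a non-variational approach}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem[C]{C} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries}, Part I, Rev. Mat. Iberoamericana 3 (1987), 139--162; Part II, Comm. Pure Appl. Math. 42 (1989), 55--78.

\bibitem[DP]{DP} D. Danielli and A. Petrosyan, \emph{A minimum problem with free boundary for a degenerate quasilinear operator}, Calc. Var. Partial Differential Equations 23 (2005), 97--124.

\bibitem[DNY]{DNY} A. De Rosa, R. Neumayer and H. Yu, \emph{Singular set estimates in quasilinear Alt--Caffarelli problems}, arXiv:2610.34986.

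\bibitem[DS]{DS} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011), 223--238.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[LR]{LR} R. Leit\~ao and G. C. Ricarte, \emph{Free boundary regularity for a degenerate problem with right hand side}, Interfaces Free Bound. 20 (2018), 577--595.

\bibitem[Li]{Li} G. M. Lieberman, \emph{The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations 16 (1991), 311--361.

\bibitem[MW]{MW} S. Mart\'inez and N. Wolanski, \emph{A minimum problem with free boundary in Orlicz spaces}, Adv. Math. 218 (2008), 1914--1971.

\bibitem[Sa]{Sa} A. Salib, \emph{On the viscosity linearization method without compactness}, Ann. Sc. Norm. Super. Pisa Cl. Sci., published online.

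\bibitem[Sv]{Sv} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\end{thebibliography}

\end{document}
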